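\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Pic{{\mathrm{Pic}}}
\def\Br{{\mathrm{Br}}}
\def\Res{{\mathrm{Res}}}
\def\Gal{{\mathrm{Gal}}}
\def\Aut{{\mathrm{Aut}}}
\def\rk{{\mathrm{rank}}}
\def\HH{{\mathrm{H}}}
\def\PP{{\mathbf P}}
\def\ZZ{{\mathbf Z}}
\def\Gm{{\mathbf G}_m}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}

\begin{document}

\title[Unirationality of K3 surfaces and Calabi--Yau varieties]{The unirationality of K3 surfaces over perfect fields and of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

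\begin{abstract}
We prove that supersingular Kummer varieties, and supersingular Jacobian elliptic K3 surfaces subject to two explicit conditions, are unirational over any perfect field of definition of odd characteristic.
We then determine all unirational quotients of products of elliptic curves by groups of sign changes.
In particular, a Calabi--Yau variety $y^2=f_1(x_1)\cdots f_n(x_n)$ of any dimension is unirational if and only if its height is infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $k$ an algebraically closed field of characteristic $p$.
Artin, Rudakov, Shafarevich and Shioda conjectured that supersingular K3 surfaces are unirational.
In characteristic 2 this is a theorem of Rudakov--Shafarevich \cite{RS}.
Over $k$, Shioda \cite{S} proved it for Kummer surfaces, and Zou \cite{Z} recently proved it for Artin invariant $\sigma\leq 9$.

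These results concern algebraically closed fields. They give no parametrization of a variety which is fibered in such surfaces, since the generic fiber need not be unirational over the function field of the base.
Our main result supplies parametrizations over the ground field.
We write $\rk_p L$ for the rank of the reduction modulo $p$ of the bilinear form of a lattice $L$.

\begin{theorem}\label{thm}
Let $K$ be a perfect field of characteristic $p\geq 3$. The following varieties are unirational over $K$:
\begin{enumerate}
\item[(i)] the Kummer variety $B/\pm1$ of any supersingular abelian variety $B$ over $K$;
\item[(ii)] any supersingular K3 surface $X$ over $K$ with $\rk_p\Pic(X)\geq 4$ which has an elliptic fibration $X\to\PP^1_K$ with a section and with $j$-invariant satisfying $dj\neq0$.
\end{enumerate}
\end{theorem}

The condition $dj\neq 0$ holds as soon as there is a fiber of type ${\rm I}_n$ or ${\rm I}_n^*$ with $p\nmid n$.
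For $K=k$ we have $\rk_p\Pic(X)=22-2\sigma$, so the rank condition becomes $\sigma\leq9$.

Theorem \ref{thm} allows us to pass to arbitrary dimension.
Let $E_i: y_i^2=f_i(x_i)$ $(i=1,\ldots,n)$ be any elliptic curves over $k$.
A subgroup $G\subset\{\pm1\}^n$ acts on their product and is determined by the binary code
$$
G^\perp=\Big\{I\subset\{1,\ldots,n\}\ :\ \prod_{i\in I}g_i=1 \text{ for all } g\in G\Big\}.
$$

\begin{theorem}\label{thm:code}
The quotient $(E_1\times\cdots\times E_n)/G$ is unirational if and only if every non-empty $I\in G^\perp$ contains at least two indices $i$ such that $E_i$ is supersingular.
\end{theorem}

By a \emph{Calabi--Yau variety with reflection} we mean a Calabi--Yau variety $Z$ together with an involution $\tau$ whose fixed locus is a non-empty divisor. An elliptic curve with $\tau=-1$ is an example.
Two such varieties give a third one, $Z_1*Z_2$, which resolves $(Z_1\times Z_2)/(\tau_1,\tau_2)$ (Borcea \cite{Bo}, Voisin \cite{V}, Cynk--Hulek \cite{CH}; see Section \ref{s:CY}).
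The analogue of Artin's conjecture takes the following form for these varieties.

\begin{theorem}\label{thm:CY}
\begin{enumerate}
\item[(i)] For the Calabi--Yau variety $V=E_1*\cdots*E_n$ the following are equivalent: $V$ is unirational; $V$ has infinite height; at least two of the $E_i$ are supersingular.
\item[(ii)] Let $(X,\iota)$ be a K3 surface with reflection such that $\rk_p\Pic(X)^\iota\geq4$. Assume that $\iota$ preserves an elliptic fibration with $dj\neq0$ and a section of it. Let $(Z,\tau)$ be a Calabi--Yau variety with reflection such that $Z/\tau$ is unirational. If $X$ is supersingular, then $X*Z$ is unirational. If $Z$ has height one, the converse holds as well.
\end{enumerate}
\end{theorem}

Thus there are unirational Calabi--Yau varieties of every dimension $n\geq2$ in every odd characteristic. Note that $n-2$ of the curves in (i) may vary freely.

Theorem \ref{thm} (i) is proved in Section \ref{s:Kummer}. We sweep out a Weil restriction by one-dimensional unipotent groups; the reduction to a hyperelliptic curve with supersingular Jacobian goes back to Shioda \cite{S}.
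For (ii) we use Zou's idea: a generic twist of $X$ of order $p$, as studied by Artin \cite{A} and Bragg--Lieblich \cite{BL}, contains a $(-2)$-curve whose image under multiplication by $p$ moves on $X$.
What is new is the descent. We construct the twist over the ground field (Section \ref{s:twist}) and find a $(-2)$-curve on it which is Galois invariant, whatever the Artin invariant and the reducible fibers may be (Proposition \ref{curve}).
Theorems \ref{thm:code} and \ref{thm:CY} are deduced in Section \ref{s:pf2}.

We do not settle the remaining case $\sigma=10$ of the conjecture for surfaces. There no genus one fibration has a section, and the method does not apply.

\subsection*{Notation}
A K3 surface is supersingular if its geometric Picard number is 22. An abelian variety is supersingular if it is geometrically isogenous to a power of a supersingular elliptic curve; any such curve may be used \cite{O}.
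The group $\Pic(X)$ consists of the line bundles defined over the ground field of $X$.
A Calabi--Yau variety is a smooth projective variety $V$ with $\omega_V\cong\cO_V$ and $\HH^i(V,\cO_V)=0$ for $0<i<\dim V$. Its height is that of its Artin--Mazur formal group \cite{AM}.
Root lattices are negative definite, and $U$ is the hyperbolic plane.
Cohomology of $\mu_p$ is flat cohomology, and cohomology of other group sheaves is \'etale.

\section{Kummer varieties}\label{s:Kummer}

Let $K$ be a perfect field of characteristic $p$, and let $H$ be the smooth projective curve
$$
H:\ y^2=z^p-z
$$
of genus $g=(p-1)/2$. Its Jacobian $J$ is supersingular, because the Frobenius eigenvalues over ${\bf F}_p$ are quadratic Gauss sums up to sign.
We embed $H$ into $J$ by means of the point at infinity. Then $y\mapsto -y$ is the restriction of $-1$.
For a finite \'etale $K$-algebra $\Lambda\neq0$, we also write $-1$ for the induced involution of the Weil restriction $W_\Lambda=\Res_{\Lambda/K}H_\Lambda$.

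\begin{lemma}\label{dominate}
Let $B\neq0$ be a supersingular abelian variety over $K$. For some $\Lambda$ there is a surjective $K$-morphism $W_\Lambda\to B$ which commutes with $-1$.
\end{lemma}

\begin{proof}
There are a finite extension $L/K$ and a surjective homomorphism $J_L^r\to B_L$.
Composing with the sum maps $H^g\to J$, we get a surjection $H_L^{gr}\to B_L$.
As $L/K$ is separable, its Weil restriction is surjective, and so is the trace map $\Res_{L/K}B_L\to B$.
All these maps commute with $-1$. Hence $\Lambda=L^{gr}$ will do.
\end{proof}

\begin{proposition}\label{Weil}
The variety $W_\Lambda/\pm1$ is unirational over $K$.
\end{proposition}

\begin{proof}
Let $S=\Res_{\Lambda/K}\Gm$, an open subset of an affine space over $K$, and put
$$
T=\{(\lambda,z,w)\in S\times\Res_{\Lambda/K}{\bf A}^1\times{\bf A}^1\ :\ z^p-z=w\lambda^2\}.
$$
On the open set $w\neq0$, the formula $(\lambda,z,w)\mapsto(y,z)=(\pm\sqrt w\,\lambda,z)$ defines a $K$-morphism to $W_\Lambda/\pm1$. It is dominant, as we see by putting $w=1$.
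It therefore suffices to show that $T$ is irreducible and unirational over $K$.

Since $T$ is \'etale over $S\times{\bf A}^1$, each of its components dominates $S$.
The generic fiber $T_\eta$ of $T\to S$ is a smooth one-dimensional subgroup of the vector group with coordinates $(z,w)$.
Geometrically it is the covering of the $w$-line given by
$$
z_i^p-z_i=\lambda_i^2w\qquad(i=1,\ldots,\dim_K\Lambda),
$$
where the $\lambda_i$ are algebraically independent.
A non-trivial ${\bf F}_p$-linear combination of the right hand sides has degree one in $w$, so it is not of the form $h^p-h$.
By Artin--Schreier theory, $T_\eta$ is geometrically connected.

A smooth connected unipotent group of dimension one over a perfect field is ${\bf G}_a$.
Hence $T_\eta$ becomes an affine line over $K(S)^{1/q}$ for some power $q$ of $p$.
This field is purely transcendental over $K$, because $K$ is perfect.
\end{proof}

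\section{Twists of elliptic K3 surfaces}\label{s:twist}

In Sections \ref{s:twist}--\ref{s:pf}, $\pi:X\to\PP^1_K$ is as in Theorem \ref{thm} (ii), with zero section $O$ and generic fiber $E$ over $K(t)$.
Let $F$ be the perfect closure of a rational function field $K(s)$, let $\Omega$ be an algebraic closure of $F$, and let $k\subset\Omega$ be the algebraic closure of $K$. We put
$$
\Gamma=\Gal(\Omega/F),\qquad \Sigma=\Aut(\Omega/k).
$$
The group $\Gamma$ will control fields of definition, while $\Sigma$ will detect that a curve moves.

Let $\cE\to\PP^1_F$ be the identity component of the N\'eron model of $E_{F(t)}$. It acts on $X_F$ by translations.
Put $\cP=R^1\pi_*\Gm$.
To a section of $\cP$ we attach its degree on the fibers and its degrees on the geometric fiber components disjoint from $O$.
By \cite[9.5, Theorem 4]{BLR} this gives an exact sequence of \'etale sheaves on $\PP^1_F$,
\begin{equation}\label{degree}
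0\longrightarrow\cE\longrightarrow\cP\longrightarrow\ZZ\oplus\Delta\longrightarrow0.
\end{equation}
Here $\Delta$ is supported at the points with geometrically reducible fiber, and it is given there by permutation modules.

\begin{lemma}\label{class}
There is a class $\xi\in\HH^1(\PP^1_F,\cE)$ with $p\xi=0$ whose image $\bar\xi\in\HH^1(\Omega(t),E)$ has an infinite $\Sigma$-orbit.
\end{lemma}

\begin{proof}
On perfect $K$-schemes, the second cohomology of $X$ with coefficients in $\mu_p$ is represented by a perfect group scheme. Its identity component is unipotent, and it has dimension one as $X$ is supersingular (Artin \cite[\S4]{A}, Milne \cite{M}).
Since $K$ is perfect, this component is the perfection of ${\bf G}_a$.
We obtain an injective homomorphism
$$
\Omega\longrightarrow\HH^2(X_\Omega,\mu_p)
$$
which commutes with $\Gamma$ and $\Sigma$.
The map $\HH^2(X_\Omega,\mu_p)\to\Br(X_\Omega)$ has the finite kernel $\Pic(X_\Omega)/p$.
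Moreover $\Br(X_\Omega)$ injects into $\Br(E_{\Omega(t)})$, which equals $\HH^1(\Omega(t),E)$ by Tsen's theorem.
Thus the composite
$$
\beta:\Omega\longrightarrow\HH^1(\Omega(t),E)
$$
is $\Sigma$-equivariant with finite kernel.

We have $\HH^i(X_\Omega,\mu_p)=0$ for $i=0,1$, and so $\HH^2(X_F,\mu_p)=\HH^2(X_\Omega,\mu_p)^\Gamma$.
Also $R^2\pi_*\Gm=0$ by \cite[Corollaire 3.2]{G}.
Hence the restriction of $\beta$ to $F$ factors through homomorphisms
$$
F\longrightarrow\Br(X_F)[p]\longrightarrow\HH^1(\PP^1_F,\cP)[p].
$$
By Shapiro's lemma, $\HH^1(\PP^1_F,\ZZ\oplus\Delta)=0$.
So by \eqref{degree} the map $\HH^1(\PP^1_F,\cE)\to\HH^1(\PP^1_F,\cP)$ is surjective with a finitely generated kernel $Q$.
The cokernel of the induced map on $p$-torsion embeds into the finite group $Q/pQ$.
Therefore all $a$ in a subgroup of finite index of $F$ lift to $\HH^1(\PP^1_F,\cE)[p]$.
Since the additive group $F/K$ is infinite, we may take $a\notin K$. Let $\xi$ be a lift of such an $a$.
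The element $a$ is transcendental over $k$, so its $\Sigma$-orbit is infinite. The same then holds for $\bar\xi=\beta(a)$.
\end{proof}

Let $\pi':Y\to\PP^1_F$ be the twist of $X_F$ by $\xi$.
It is a smooth proper algebraic space of dimension two, hence a projective surface, and it is isomorphic to $X_F$ \'etale locally on the base.
Translations act trivially on $\pi_*\omega_{X/\PP^1}\cong\cO(2)$.
It follows that $\omega_{Y/\PP^1}\cong\pi'^*\cO(2)$ and $R^1\pi'_*\cO_Y\cong\cO(-2)$. Thus $Y$ is a K3 surface.

We put $N=\Pic(Y_\Omega)$ and denote by $f\in N$ the class of a fiber.
The generic fiber of $Y_\Omega$ is the torsor with class $\bar\xi$, which has order $p$. Hence
\begin{equation}\label{index}
\text{every curve on $Y_\Omega$ has degree divisible by $p$ over $\PP^1$.}
\end{equation}

\begin{lemma}\label{invariant}
There are classes $D,v,w\in N^\Gamma$ such that
$$
D\cdot f=p,\qquad v\cdot f=w\cdot f=0,\qquad v^2w^2-(v\cdot w)^2\not\equiv0\pmod p.
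$$
\end{lemma}

\begin{proof}
The fibers of $\cE$ are connected, so translations by $\cE$ preserve all fiber components.
Hence translation by a local section $e$ changes a section of $\cP$ of fiber degree $d$ by a section of $\cE$. This section is $\pm de$, as one checks on the generic fiber.
The sheaf $\cP'=R^1\pi'_*\Gm$ is the twist of $\cP$ by $\xi$. We draw two conclusions.

First, the subsheaf of $\cP'$ lying over $(p,0)\in\ZZ\oplus\Delta$ is an $\cE$-torsor with class $\pm p\xi=0$. So it has a global section $\delta$.
Secondly, the subsheaves of fiber degree zero in $\cP$ and in $\cP'$ are canonically isomorphic.

A global section of $\cP'$ gives a $\Gamma$-invariant element of $\HH^0(\PP^1_\Omega,\cP')=N/\ZZ f$. It lifts to $N^\Gamma$ because $\HH^1(\Gamma,\ZZ)=0$.
We let $D$ be a lift of $\delta$.
In the same way, any $\cL\in\Pic(X)$ of fiber degree zero gives a class $\cL'\in N^\Gamma$ with $\cL'\cdot f=0$.

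We claim that $\cL'\cdot\cM'=\cL\cdot\cM$ for two such bundles.
These numbers are the degrees of the Deligne pairings $\langle\cL',\cM'\rangle$ and $\langle\cL,\cM\rangle$ on $\PP^1_\Omega$ (\cite[1.3]{D}).
Since the fiber degrees vanish, multiplication of $\cL$ or $\cM$ by a unit of the base acts trivially on the pairing.
Therefore each local trivialization of the torsor $\xi$ identifies the two pairings canonically.
For the same reason the translations act on $\langle\cL,\cM\rangle$, through a character $\cE\to\Gm$. This character is trivial, as $E$ is proper and connected.
So the local identifications glue, and the claim follows.

The fiber and $O$ span an orthogonal summand $U$ of $\Pic(X)$, whose complement has $\rk_p\geq2$.
We choose $\cL,\cM$ in this complement with Gram determinant prime to $p$ and put $v=\cL'$, $w=\cM'$.
\end{proof}

\section{$(-2)$-curves on the twist}

\begin{lemma}\label{root}
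There is a class $r\in N^\Gamma$ with $r^2=-2$ and $r\cdot f=p$.
\end{lemma}

\begin{proof}
Modulo $p$, the polynomial $(D+av+bw)^2$ in $a,b$ has a non-degenerate quadratic part.
Completing the square, we see that it takes every value in ${\bf F}_p$.
Since $N$ is even and $p$ is odd, there are integers $a,b,m$ with $(D+av+bw)^2=-2-2pm$.
Then $r=D+av+bw+mf$ is as required.
\end{proof}

\begin{proposition}\label{curve}
The surface $Y$ contains a curve $M\cong\PP^1_F$ of degree $p$ over the base.
\end{proposition}

\begin{proof}
Let $W$ be the group generated by the reflections in the $(-2)$-curves $\Theta$ contained in fibers of $Y_\Omega$. It acts on
$$
{\mathcal A}=\{x\in N\otimes{\bf R}\ :\ x\cdot f=p\}/{\bf R}f,
$$
an affine space over the negative definite space $f^\perp/{\bf R}f$.
The components of each reducible fiber form an extended Dynkin diagram. Hence $W$ acts as a product of affine Weyl groups, and the inequalities $x\cdot\Theta\geq0$ define a closed chamber.
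Every orbit meets this chamber exactly once (\cite[V, \S3.3]{Bou}).
A $(-2)$-vector of degree $p$ is determined by its image in $\mathcal A$.
So there is a unique $r'\in Wr$ with $r'\cdot\Theta\geq0$ for all $\Theta$.
As $\Gamma$ fixes $r$ and permutes the curves $\Theta$, it fixes $r'$.

We show that $r'$ is the class of a $(-2)$-curve, following \cite[\S2]{Z}.
By the Riemann--Roch theorem $r'$ is effective.
By \eqref{index} we can write $r'=M+R$, where $M$ is an integral curve of degree $p$ and $R\geq0$ is vertical. Since $M^2\geq-2$,
$$
0\geq r'^2-M^2=r'\cdot R+M\cdot R.
$$
Both terms on the right are non-negative, so they vanish. Hence $M^2=-2$ and $R^2=0$.
Then $R$ is a rational combination of fibers, and $M\cdot R=0$ gives $R=0$.

The curve $M$ is the only member of $|r'|$. It is therefore $\Gamma$-stable, and it descends to the perfect field $F$.
It has genus zero and carries a divisor of odd degree $p$, cut out by a fiber. Thus $M\cong\PP^1_F$.
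\end{proof}

\begin{lemma}\label{separable}
The morphism $M\to\PP^1_F$ is separable.
\end{lemma}

\begin{proof}
Assume the contrary. Then the torsor $\bar\xi$ has a point over $\Omega(t)^{1/p}$.
The relative Frobenius maps this point to an $\Omega(t)$-rational point. The fiber over the latter is a torsor under
$$
\mu=\ker(E\to E^{(p)}),
$$
whose class $\zeta\in\HH^1(\Omega(t),\mu)$ maps to $\bar\xi$.
Moreover $\bar\xi$ is trivial over every completion of $\Omega(t)$, since it comes from $\HH^1(\PP^1_\Omega,\cE)$.
We show that only finitely many classes $\zeta$ have an everywhere locally trivial image in $\HH^1(\Omega(t),E)$.
These images form a $\Sigma$-stable set, so this contradicts Lemma \ref{class}.

As $j$ is not constant, $E$ is ordinary.
Hence there is a connected affine curve $C$, \'etale over $\PP^1_\Omega$ and of generic degree dividing $p-1$, over which $E$ has good reduction and $\mu\cong\mu_p$.
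The restriction map
$$
\HH^1(\Omega(t),\mu)\longrightarrow\Omega(C)^*/\Omega(C)^{*p}
$$
is injective. Let $h$ represent the image of $\zeta$.
At any point of $C$, the class $\zeta$ is the coboundary of a point of $E^{(p)}$ over the completed field. This point is integral, by properness. So $\zeta$ extends to a $\mu_p$-torsor over the completed local ring.
In other words, the divisor of $h$ on $C$ is divisible by $p$.
The classes of such functions form an extension of $\Pic(C)[p]$ by $\cO(C)^*/\cO(C)^{*p}$, and both of these groups are finite.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s:pf}

Part (i) follows from Lemma \ref{dominate} and Proposition \ref{Weil}.

\medskip
\noindent
For part (ii), let $Y_\eta$ be the generic fiber of $\pi'$. The section $\delta$ from the proof of Lemma \ref{invariant} defines a morphism over $F(t)$,
$$
\psi:Y_\eta\longrightarrow\Pic^0(Y_\eta)=E_{F(t)},\qquad x\longmapsto p[x]-\delta.
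$$
It satisfies $\psi(x+e)=\psi(x)+pe$.
Its restriction to the generic point of $M$ extends to a morphism $\PP^1_F\cong M\to X_F$, which is defined over $K(s^{1/q})$ for some power $q$ of $p$.
Taking $s^{1/q}$ as the coordinate of an affine line, we get a rational map over $K$,
$$
\Psi:\PP^1\times{\bf A}^1\dashrightarrow X.
$$
Suppose that $\Psi$ is not dominant.
Then there is an integral curve $C\subset X_k$ such that $M_\Omega$ maps onto $C_\Omega$.
The composite $M_\Omega\to C_\Omega\to\PP^1$ has degree $p$, and it is separable by Lemma \ref{separable}. We distinguish two cases.

\medskip
\noindent
Assume that $C$ is a section.
The fiber of $\psi$ over the corresponding point of $E(\Omega(t))$ is an $E[p]$-torsor, and $M$ provides it with a point over the separable closure of $\Omega(t)$.
The curve $E$ has no point of order $p$ over this field. Otherwise the dual of the resulting \'etale isogeny would be a Frobenius morphism, and $j$ would be a $p$-th power, contrary to $dj\neq0$.
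Hence the separable point of the torsor is unique, and so it is rational over $\Omega(t)$. This gives $\bar\xi=0$, a contradiction.

\medskip
\noindent
Assume that $M_\Omega\to C_\Omega$ is birational.
Let $L$ be the Galois closure of $k(C)/k(t)$. Then $\bar\xi$ is split by $L\Omega$, that is,
$$
\bar\xi\in\HH^1(\Gal(L/k(t)),E(L\Omega)).
$$
This subgroup of $\HH^1(\Omega(t),E)$ is $\Sigma$-stable.
Since $j$ is not constant, $E(L\Omega)$ is finitely generated by the Lang--N\'eron theorem \cite{LN}. So the subgroup is finite, which contradicts Lemma \ref{class}.

Therefore $\Psi$ is dominant, and $X$ is unirational over $K$.
\qed

\section{Quotients and Calabi--Yau varieties}\label{s:CY}

From now on $k$ is any algebraically closed field of characteristic $p$.

\subsection{Quotients of products}

\begin{lemma}\label{fibration}
Let $K_0$ be the function field of a unirational variety over $k$, and let $K$ be its perfect closure. Let $V$ be a geometrically integral variety over $K_0$. If $V_K$ is unirational over $K$, then the field $K_0(V)$ is unirational over $k$.
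\end{lemma}

\begin{proof}
A parametrization of $V_K$ is defined over $K_0^{1/q}$ for some power $q$ of $p$. So $K_0(V)$ embeds into a purely transcendental extension of $K_0^{1/q}$.
If $K_0\subset k(u_1,\ldots,u_m)$, then $K_0^{1/q}\subset k(u_1^{1/q},\ldots,u_m^{1/q})$.
\end{proof}

\begin{corollary}\label{quotient}
Let a finite group $G$ act on a supersingular K3 surface $X$ over $k$ with $\rk_p\Pic(X)^G\geq4$. Assume that $G$ preserves an elliptic fibration with $dj\neq0$, a section and one fiber.
Let $Z$ be any variety with a faithful action of $G$ such that $Z/G$ is unirational. Then $(X\times Z)/G$ is unirational.
\end{corollary}

\begin{proof}
Let $K$ be the perfect closure of $k(Z)^G$. Over $K$, the generic fiber of the projection to $Z/G$ is the twist $X'$ of $X$ by the Galois extension $k(Z)/k(Z)^G$.
The fibration and the section descend to $X'$. The base curve has a rational point, given by the invariant fiber, so it is $\PP^1_K$.
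In particular $X'(K)\neq\emptyset$, and hence $\Pic(X')=\Pic(X)^G$.
Now apply Theorem \ref{thm} (ii) and Lemma \ref{fibration}.
\end{proof}

\subsection{The varieties $Z_1*Z_2$}

Let $(Z_1,\tau_1)$, $(Z_2,\tau_2)$ be Calabi--Yau varieties with reflection, with fixed divisors $D_1,D_2$. These are smooth, as $p\neq2$.
We blow up $D_1\times D_2$ in $Z_1\times Z_2$. The involution $(\tau_1,\tau_2)$ lifts, and its fixed locus is the exceptional divisor. So the quotient $Z_1*Z_2$ is smooth.
The top form of $Z_1\times Z_2$ descends to a nowhere vanishing form, and the intermediate cohomology of the structure sheaf vanishes by the K\"unneth formula.
The involution induced by $(\tau_1,1)$ fixes exactly the images of the strict transforms of $D_1\times Z_2$ and $Z_1\times D_2$.
Thus $Z_1*Z_2$ is a Calabi--Yau variety with reflection.
Iterating from left to right, we obtain $E_1*\cdots*E_n$, a smooth model of
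$$
y^2=f_1(x_1)\cdots f_n(x_n).
$$

For $(Z,\tau)$ of dimension $n$, let $\HH^-(Z)$ be the $(-1)$-eigenspace of $\tau$ in $\HH^n_{\rm cris}(Z)\otimes{\bf Q}$. By construction,
\begin{equation}\label{Kunneth}
\HH^-(Z_1)\otimes\HH^-(Z_2)\subset\HH^-(Z_1*Z_2).
\end{equation}

\begin{lemma}\label{slope}
The height of $Z$ is finite if and only if $\HH^-(Z)$ has a slope less than $1$. In this case the slope is $1-1/h$, where $h$ is the height, and $Z$ is not unirational.
\end{lemma}

\begin{proof}
The part of slope less than $1$ in $\HH^n_{\rm cris}(Z)\otimes{\bf Q}$ is the rational Cartier module of the Artin--Mazur group \cite{AM}. It is zero for $h=\infty$, and it has slope $1-1/h$ otherwise.
On this one-dimensional formal group $\tau$ acts as an involution with derivative $-1$, hence as $[-1]$. So the part in question lies in $\HH^-(Z)$.
It vanishes for unirational varieties by Ekedahl \cite{Ek} (see also Esnault \cite{Es}).
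\end{proof}

\subsection{Examples}

\begin{example}
Let $E$ be a supersingular elliptic curve over ${\bf F}_p$. By Theorem \ref{thm} (i), the Kummer surface of $E\times E$ is a K3 surface which is unirational over ${\bf F}_p$.
\end{example}

\begin{example}[$\sigma=9$]
Let $p\equiv3\pmod4$, $p\geq7$, and let $X$ be any supersingular K3 surface of Artin invariant 9 over $k$.
By the uniqueness of supersingular K3 lattices \cite{RS2},
$$
\Pic(X)\cong U\oplus L^2\oplus E_8(p)^2,\qquad L=\begin{pmatrix}-2&1\\1&-(p+1)/2\end{pmatrix}.
$$
This gives an elliptic fibration $y^2=x^3+a(t)x+b(t)$ with exactly two reducible fibers, each of type ${\rm I}_2$ or ${\rm III}$.
If $j$ were constant, these would be of type ${\rm III}$ and $j=1728$. Then there would be no further singular fibers, contrary to $c_2(X)=24$.
Hence $j$ has a pole, of order 1 or 2, and $dj\neq0$.
The reflection $\iota:y\mapsto-y$ fixes the sublattice $U\oplus A_1^2$.
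So the assumptions on $X$ in Theorem \ref{thm:CY} (ii) hold on the whole eight-dimensional stratum $\sigma=9$.
By Corollary \ref{quotient}, the variety
$$
d(z_1,\ldots,z_m)\,y^2=x^3+a(t)x+b(t)
$$
is unirational for every non-zero polynomial $d$.
\end{example}

\section{Proofs of Theorems \ref{thm:code} and \ref{thm:CY}}\label{s:pf2}

We start with Theorem \ref{thm:code} and put $A=E_1\times\cdots\times E_n$.
Suppose that some non-empty $I\in G^\perp$ contains at most one supersingular index.
The function $\prod_{i\in I}y_i$ is $G$-invariant, so $A/G$ dominates the $*$-product $V_I$ of the curves $E_i$ with $i\in I$.
By \eqref{Kunneth}, $\HH^-(V_I)$ has the slope $0$ or $1/2$.
By Lemma \ref{slope}, $V_I$ has finite height and is not unirational. Hence $A/G$ is not unirational either.

\medskip
\noindent
Conversely, assume that the condition on $G^\perp$ holds. We argue by induction on $n$.
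If all the $E_i$ are ordinary, then $G^\perp=\{\emptyset\}$ and $A/G=(\PP^1)^n$.
Otherwise let $E_l$ be supersingular, and let $I_0$ be the set of ordinary indices.
No non-empty word of $G^\perp$ is contained in $I_0\cup\{l\}$, so $G$ projects onto $\{\pm1\}^{I_0\cup\{l\}}$.
Thus there is $g\in G$ with $g_l=-1$ and $g_i=1$ for all $i\in I_0$.

Write $A=A'\times A''$, where $g$ acts as $(-1,1)$. Then $A'$ is supersingular and non-zero.
Let $G''$ be the image of $G$ in $\Aut(A'')$. Its code consists of the words of $G^\perp$ supported on the factors of $A''$. So $A''/G''$ is unirational by induction.
Since $G$ is an ${\bf F}_2$-vector space, it has a subgroup $G_0$ mapping isomorphically onto $G''$.
The generic fiber of $A/G_0\to A''/G''$ is a twist $B$ of the abelian variety $A'$, on which $g$ acts as $-1$.
Hence the generic fiber of
$$
A/(\langle g\rangle\times G_0)\longrightarrow A''/G''
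$$
is $B/\pm1$. By Theorem \ref{thm} (i) and Lemma \ref{fibration}, the source is unirational. It dominates $A/G$, and Theorem \ref{thm:code} follows.

\medskip
\noindent
For Theorem \ref{thm:CY} (i), we take the group $G$ whose only non-empty word is $\{1,\ldots,n\}$. Then $V$ is birational to $A/G$.
If two of the $E_i$ are supersingular, $V$ is unirational by Theorem \ref{thm:code}, and it has infinite height by Lemma \ref{slope}.
Otherwise we saw above that $V$ has finite height and is not unirational.

\medskip
\noindent
Finally we prove Theorem \ref{thm:CY} (ii). The involution $\iota$ has a fixed point on the base, so it preserves a fiber.
If $X$ is supersingular, Corollary \ref{quotient} with $G=\ZZ/2\ZZ$ shows that $X*Z$ is unirational.
If $X$ is not supersingular, it has finite height $h$, by Artin's theorem for elliptic K3 surfaces \cite[Theorem 1.7]{A}.
When $Z$ has height one, $\HH^-(X*Z)$ then has the slope $1-1/h$ by \eqref{Kunneth}. By Lemma \ref{slope}, $X*Z$ is not unirational.
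\qed

\begin{thebibliography}{BLR}

\bibitem[A]{A} M. Artin, Supersingular K3 surfaces, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 543--567.

\bibitem[AM]{AM} M. Artin and B. Mazur, Formal groups arising from algebraic varieties, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 87--131.

\bibitem[Bo]{Bo} C. Borcea, K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds, in: Mirror Symmetry II, Amer. Math. Soc., 1997, 717--743.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, N\'eron Models, Springer, 1990.

\bibitem[Bou]{Bou} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres IV--VI, Hermann, 1968.

\bibitem[BL]{BL} D. Bragg and M. Lieblich, Twistor spaces for supersingular K3 surfaces, arXiv:1804.07282.

\bibitem[CH]{CH} S. Cynk and K. Hulek, Higher-dimensional modular Calabi--Yau manifolds, Canad. Math. Bull. 50 (2007), 486--503.

\bibitem[D]{D} P. Deligne, La formule de dualit\'e globale, SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305, Springer, 1973.

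\bibitem[Ek]{Ek} T. Ekedahl, Sur le groupe fondamental d'une vari\'et\'e unirationnelle, C. R. Acad. Sci. Paris 297 (1983), 627--629.

\bibitem[Es]{Es} H. Esnault, Varieties over a finite field with trivial Chow group of 0-cycles have a rational point, Invent. Math. 151 (2003), 187--191.

\bibitem[G]{G} A. Grothendieck, Le groupe de Brauer III, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem[LN]{LN} S. Lang and A. N\'eron, Rational points of abelian varieties over function fields, Amer. J. Math. 81 (1959), 95--118.

\bibitem[M]{M} J. S. Milne, Duality in the flat cohomology of a surface, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 171--201.

\bibitem[O]{O} F. Oort, Subvarieties of moduli spaces, Invent. Math. 24 (1974), 95--119.

\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, Supersingular K3 surfaces over fields of characteristic 2, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978), 848--869.

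\bibitem[RS2]{RS2} A. N. Rudakov and I. R. Shafarevich, Surfaces of type K3 over fields of finite characteristic, J. Soviet Math. 22 (1983), 1476--1533.

\bibitem[S]{S} T. Shioda, Some results on unirationality of algebraic surfaces, Math. Ann. 230 (1977), 153--168.

\bibitem[V]{V} C. Voisin, Miroirs et involutions sur les surfaces K3, Ast\'erisque 218 (1993), 273--323.

\bibitem[Z]{Z} H. Zou, Rational multisections and unirationality of supersingular K3 surfaces, arXiv:2611.26115.

\end{thebibliography}

\end{document}
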